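\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,chngcntr,hyperref}

\title{Curved Koszul duality via a single functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\cone}{cone}
\newcommand{\id}{\mathrm{id}}
\newcommand{\stab}{\mathrm{stab}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ul}{\underline}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\remark}{\medskip\noindent\textbf{Remark: }}

\counterwithout{paragraph}{subsubsection}
\counterwithin{paragraph}{section}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of Koszul duality between twisted
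complexes over a $\Z/2\Z$-graded curved coalgebra and twisted complexes over
its cobar algebra, including compact generation in the conilpotent case. Only
one of the two duality functors is used, and the equivalence is deduced
directly from the freeness of the cobar algebra. The cobar resolution of a
comodule, the curved perturbation lemma and derived categories of the second
kind are not needed.

As an application we recover the description of Dyckerhoff's matrix
factorization $k^\stab$ by Koszul duality.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Background and motivation.}
A power series $W\in R=k[[z_1,\dots,z_n]]$ is a linear functional on the
coalgebra predual to $R$. Matrix factorizations of $W$ can therefore be
studied as twisted complexes over a curved coalgebra. Tu~\cite{Tu} used this
to explain Dyckerhoff's results~\cite{Dyck} on the category $\MF(R,W)$. His
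work rests on a duality between a curved coalgebra $B_M$ and its cobar algebra
$A=\Omega B_M$, which is in substance due to
Positselski~\cite[Sections 6.4 and 6.7]{Pos}.

The duality is given by two twisted tensor products, $\Phi=A\otimes^\tau-$ and
$\Psi=B\otimes^\tau-$. The usual proof examines both adjunction maps.
\begin{description}
\item[---] The counit $\Phi\Psi F\to F$ is controlled by the two-term
resolution of a module over a tensor algebra; see \cite[Section 6.4]{Pos},
\cite[Theorem 2.5]{Tu} and \cite[Section 3]{HR}.
\item[---] The unit $E\to\Psi\Phi E$ is the infinite cobar resolution of the
comodule $E$, with extra terms in its differential. Tu contracts its cone by a
curved homological perturbation lemma, proved for this purpose. In~\cite{Pos},
and in the recent account \cite[Section 3.1]{GHLR}, the cone is shown to
vanish in a derived category of the second kind. Resolution theorems are then
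needed to return to twisted complexes.
\end{description}
Our aim is to remove the second step altogether and to shorten the rest.

\paragraph{The duality theorem.}
We prove the following statement, which is \cite[Theorem 1.1]{Tu}.

\begin{theorem}
\label{thm:main}
For every coaugmented curved coalgebra $B_M$ over a field, the dg functor
\[ \Psi:\Tw(\Omega B_M)\longrightarrow\Tw(B_M) \]
is a quasi-equivalence. When $B$ is conilpotent, the free module $\Omega B_M$
is a compact generator of the homotopy category $[\Tw(\Omega B_M)]$.
\end{theorem}

\remark As in~\cite{Tu}, twisted complexes may have infinite rank and satisfy
no triangularity condition. The first assertion does not assume conilpotence.
That $\Phi$ is a homotopy inverse of $\Psi$ follows formally
(Corollary~\ref{cor:inverse}).

\medskip
The idea is to apply $\Psi$ to \emph{all} dg $A$-modules, free or not. Since
$A$ is a free algebra, three things happen.
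\begin{description}
\item[---] Every object of $\Tw(B_M)$ is \emph{equal} to $\Psi N$ for some dg
module $N$.
\item[---] The commutators of a linear map with the generators of $A$ can be
prescribed at will if the source of the map is free. This gives full
faithfulness.
\item[---] The kernel of $A\otimes N\to N$ is free. This lets us replace $N$
by a free module, and gives essential surjectivity.
\end{description}
Compact generation then comes from one geometric series. The details are in
Section~\ref{sec:koszul}, which uses only elementary homological algebra.

\paragraph{Relation to earlier work.}
The ingredients are classical, and what we contribute is the way they are
combined. The first fact above is the universal property of the cobar
construction \cite[Chapter 2]{LV}. Tu mentions it in the proof of
\cite[Proposition 3.5]{Tu}, but does not use it for the duality. Related
comparisons for connected coalgebras appear in \cite{RZ,Sys}. The other two
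facts are forms of the two-term resolution that Positselski uses for the
counit. Our reduction of compact generation to the contractibility of $\Psi F$
follows \cite[Proposition 2.8]{Tu}. We finish it by the familiar device of
inverting a null-homotopic automorphism.

There are also precedents for analyzing only one adjunction map. Guan and
Lazarev~\cite{GL} do so for the extended bar construction, using a two-term
resolution and a transferred model structure. Bellamy, Castellan and
Goodbody~\cite{BCG} treat filtered Koszul algebras by showing that one functor
is fully faithful and computing the kernel of its adjoint with a spectral
sequence.

\paragraph{Application to $\MF(R,W)$.}
The curved perturbation lemma is used once more in~\cite{Tu}, to find a finite
rank model of $\Psi(A)$, which is then compared with $k^\stab$. In
Section~\ref{sec:generator} we obtain both results without that lemma. We do
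not revisit the Hochschild homology computations of~\cite{Tu} or their
equivariant and graded versions.

\section{Koszul duality for the cobar construction}
\label{sec:koszul}

In this section we fix the definitions and then prove Theorem~\ref{thm:main}.
The ground field $k$ is arbitrary. Vector spaces are $\Z/2\Z$-graded, modules
and comodules are left ones, and the Koszul sign rule is in force. Formulas
are written for homogeneous elements, and $[\,,]$ is the graded commutator.

\paragraph{Curved coalgebras.}
Let $B$ be a coalgebra with counit $\varepsilon$ and coproduct
$\Delta b=b'\otimes b''$ (summation understood). A \emph{curvature} is an even
map $M:B\to k$ with $M(b')b''=b'M(b'')$. A \emph{coaugmentation} is an even
element $1\in B$ with $\Delta1=1\otimes1$, $\varepsilon(1)=1$ and $M(1)=0$. It
splits $B$ as $k1\oplus B^+$, where $B^+=\ker\varepsilon$. We call $B$
\emph{conilpotent} if each $b\in B$ is killed, for all large $n$, by the
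iterated coproduct followed by the projection,
$B\to B^{\otimes n}\to(B^+)^{\otimes n}$.

Linear maps on $B$ whose values can be multiplied or composed have the
associative convolution product
\[ (\phi*\psi)(b)=(-1)^{|\psi||b'|}\phi(b')\psi(b''). \]
We also write $M$ for the map sending $b$ to $M(b)$ times the identity. The
condition on $M$ gives $M*\phi=\phi*M$ for all $\phi$.

\paragraph{Twisted complexes over $B_M$.}
An object of $\Tw(B_M)$ is a cofree comodule $B\otimes V$ with an odd comodule
endomorphism $Q$ such that $Q^2(b\otimes v)=M(b')b''\otimes v$. Morphisms are
all comodule maps, and their differential is the commutator with $Q$.

By cofreeness, a comodule map $B\otimes V_1\to B\otimes V_2$ has the form
$b\otimes v\mapsto(-1)^{|\phi||b'|}b'\otimes\phi(b'')v$ for a unique
$\phi:B\to\Hom(V_1,V_2)$, and composition corresponds to convolution. So we
regard an object as a pair $E=(V,q)$, where $q:B\to\End V$ is odd and
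$q*q=M$. The morphism complexes become
\begin{equation}
\label{eq:hom}
\Hom_B(E_1,E_2)=\Hom\bigl(B,\Hom(V_1,V_2)\bigr),\qquad
D\phi=q_2*\phi-(-1)^{|\phi|}\phi*q_1 .
\end{equation}
Here $D^2=0$ because $M$ is central.

A linear map $f:V_1\to V_2$ defines the \emph{constant} morphism
$\ul f:b\mapsto\varepsilon(b)f$. A morphism $\phi$ is \emph{reduced} if
$\phi(1)=0$. Every morphism is uniquely the sum of a constant one and a
reduced one.

\paragraph{The cobar construction.}
Put $X=B^+[-1]$, and let $\tau:B\to X$ be the odd map that kills $1$ and
identifies $B^+$ with $X$. The cobar algebra $A=\Omega B_M$ is the tensor
algebra $\bigoplus_{l\ge0}X^{\otimes l}$, with the odd derivation $d$ given on
generators by
\begin{equation}
\label{eq:cobar}
d\tau=M-\tau*\tau .
\end{equation}
It squares to zero, since $d^2\tau=\tau*d\tau-d\tau*\tau=\tau*M-M*\tau=0$. We
call a dg $A$-module \emph{free} if it is isomorphic to some $A\otimes U$ once
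the differential is forgotten. The free dg modules form the full dg
subcategory $\Tw(A)$ of the dg category of all dg $A$-modules.

\remark The twisting cochain equation in~\cite{Tu} is printed with the
opposite sign of $M$. Given $Q^2=M$, the sign in~\eqref{eq:cobar} is the one
for which Tu's differential on $\Phi E$ squares to zero;
see~\eqref{eq:square}. The other sign goes with $Q^2=-M$, which amounts to
renaming $M$.

\paragraph{The functor $\Psi$.}
For a graded $A$-module $N$, let $\tau_N:B\to\End N$ send $b$ to the action of
$\tau(b)$.

\begin{lemma}
\label{lem:objects}
Let $N$ be a graded vector space. The formula $q_N=\ul{d_N}+\tau_N$ defines a
bijection from the dg $A$-module structures on $N$ to the odd maps
$q:B\to\End N$ with $q*q=M$.
\end{lemma}

\begin{proof}
Since $A$ is freely generated by $X$, a graded $A$-module structure on $N$ is
the same as an odd reduced map $\tau_N$. So an arbitrary odd $q$ is the same
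as a graded module structure together with an odd operator $d_N=q(1)$.
Expanding the square and using~\eqref{eq:cobar}, we obtain the following
equality of operators on $N$:
\[ (q*q-M)(b)=\varepsilon(b)\,d_N^2+[d_N,\tau(b)]-(d\tau)(b). \]
This vanishes at $b=1$ exactly when $d_N^2=0$. It vanishes on $B^+$ exactly
when $d_N$ satisfies the Leibniz rule for the generators of $A$, and hence for
all of $A$.
\end{proof}

For any dg $A$-module $N$, set $\Psi N=(N,q_N)$. As a comodule with an odd
operator, this is the twisted tensor product $B\otimes^\tau N$. If $f:L\to N$
is a $k$-linear map between dg modules, then~\eqref{eq:hom} gives
\begin{equation}
\label{eq:key}
D\ul f=\ul{[d,f]}+\partial f,\qquad\text{where}\quad
(\partial f)(b)=(-1)^{|f||b|}\,[\tau(b),f].
\end{equation}
The morphism $\partial f$ is reduced, and it is zero if and only if $f$ is
$A$-linear. Thus $\Psi f=\ul f$ makes $\Psi$ a dg functor from all dg
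$A$-modules to $\Tw(B_M)$.

\paragraph{The quasi-equivalence.}
A dg functor is a quasi-equivalence if it induces quasi-isomorphisms on
morphism complexes and is essentially surjective on homotopy categories. We
check the two conditions in turn.

\begin{proposition}
\label{prop:faithful}
If $F$ is a free dg module and $N$ is any dg module, then
$\Psi:\Hom_A(F,N)\to\Hom_B(\Psi F,\Psi N)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
First, every reduced morphism $\psi$ equals $\partial g$ for some linear map
$g:F\to N$ of parity $|\psi|+1$. Indeed, the equation $\partial g=\psi$ reads
\[ g(xy)=(-1)^{|g||x|}\,x\,g(y)-(-1)^{|g|}\,\psi(b)y
   \qquad(b\in B^+,\ x=\tau(b),\ y\in F). \]
Writing $F=\bigoplus_l X^{\otimes l}\otimes U$ and putting $g|_U=0$, we may
take this as the definition of $g$, by induction on $l$.

The map in the proposition is injective, so it suffices to show that its
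cokernel is acyclic. Suppose that $D\phi$ lies in the image of $\Psi$. Choose
$g$ such that $\partial g$ is the reduced part of $\phi$. By~\eqref{eq:key},
$\phi-D\ul g$ is a constant morphism $\ul f$. Now $D\ul f=D\phi$ is constant,
so $\partial f=0$ and $f$ is $A$-linear. Hence $\phi=D\ul g+\Psi f$ is a
boundary in the cokernel.
\end{proof}

\begin{proposition}
\label{prop:surjective}
Every object of $\Tw(B_M)$ is homotopy equivalent to $\Psi F$ for a free dg
module $F$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:objects} the object is $\Psi N$ for a dg module $N$. Give
$A\otimes N$ the tensor product differential. The action $A\otimes N\to N$ is
then a surjection of dg modules. Its kernel $K$ is free, because the
$A$-linear map
\[ j:A\otimes X\otimes N\to K,\qquad
   a\otimes x\otimes y\mapsto ax\otimes y-a\otimes xy \]
is bijective. It is surjective since $a\otimes y\equiv1\otimes ay$ modulo its
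image. It is injective since the top component of an element $w$, lying in
$X^{\otimes l}\otimes X\otimes N$, reappears as the component of $j(w)$ in
$X^{\otimes(l+1)}\otimes N$.

So $F=\cone(K\to A\otimes N)$ is free, and there is an exact sequence of dg
modules
\[ 0\to\cone(\id_K)\to F\to N\to0. \]
For any $E\in\Tw(B_M)$, the functor $\Hom_B(E,\Psi(-))$ is exact
by~\eqref{eq:hom}. Being a dg functor, it sends the contractible module
$\cone(\id_K)$ to a contractible complex. Hence
$\Hom_B(E,\Psi F)\to\Hom_B(E,\Psi N)$ is a quasi-isomorphism for every $E$. By
the Yoneda lemma, $\Psi F\to\Psi N$ is an isomorphism in $[\Tw(B_M)]$.
\end{proof}

\paragraph{Compact generation.}
An object $G$ of a triangulated category with coproducts is \emph{compact} if
$\Hom(G,-)$ preserves coproducts. It is a \emph{generator} if every nonzero
object receives a nonzero map from a shift of $G$.

\begin{proposition}
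\label{prop:acyclic}
If $B$ is conilpotent and $N$ is an acyclic dg module, then $\Psi N$ is
contractible.
\end{proposition}

\begin{proof}
Choose an odd $k$-linear map $h:N\to N$ with $[d,h]=\id$. By~\eqref{eq:key},
\[ u:=D\ul h=\ul\id+\partial h . \]
As $\partial h$ is reduced, its $n$-th convolution power factors through
$B\to(B^+)^{\otimes n}$. So the series $v=\sum_{n\ge0}(-\partial h)^{*n}$ is
finite on each element of $B$, and it defines an inverse of $u$. Since $u$ is
closed, so is $v$. Therefore $D(v*\ul h)=v*u=\ul\id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:faithful} and~\ref{prop:surjective} give the first
assertion. Direct sums of free dg modules are free, and they are the
coproducts in $[\Tw(A)]$. The complex $\Hom_A(A,F)$ is $F$, and cohomology
commutes with direct sums, so $A$ is compact. Now let $B$ be conilpotent, and
suppose that all maps from $A$ and $A[1]$ to $F$ vanish in $[\Tw(A)]$. Then
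$F$ is acyclic, so $\Psi F\cong0$ by Proposition~\ref{prop:acyclic}, and
$F\cong0$ by Proposition~\ref{prop:faithful}.
\end{proof}

\paragraph{The inverse functor.}
The theorem is now proved. For completeness we deduce the form of the duality
stated in \cite[Theorem 2.5]{Tu}. Regard $E\in\Tw(B_M)$ as a comodule with
coaction $e\mapsto e'\otimes e''$ and odd operator $Q$. Let $\Phi E$ be the
module $A\otimes E$, with the differential determined by the Leibniz rule and
\[ d(1\otimes e)=1\otimes Qe-\tau(e')\otimes e''. \]
When $d$ is applied twice, the two terms $\pm\tau(e')\otimes Qe''$ cancel,
leaving
\begin{equation}
\label{eq:square}
d^2(1\otimes e)=(M-d\tau-\tau*\tau)(e')\otimes e''=0.
\end{equation}
Setting $\Phi f=\id\otimes f$ gives a dg functor $\Phi:\Tw(B_M)\to\Tw(A)$.

\begin{corollary}
\label{cor:inverse}
The functor $\Phi$ is left adjoint to $\Psi$. The unit $E\to\Psi\Phi E$ and
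the counit $\Phi\Psi F\to F$ are homotopy equivalences for all
$E\in\Tw(B_M)$ and $F\in\Tw(A)$.
\end{corollary}

\begin{proof}
Freeness and cofreeness identify both $\Hom_A(\Phi E,F)$ and
$\Hom_B(E,\Psi F)$ naturally with the space of linear maps $g:E\to F$. In both
cases the differential of $g$ is
\[ e\mapsto d_Fg(e)-(-1)^{|g|}g(Qe)+(-1)^{|g||e'|}\tau(e')g(e''). \]
So the functors are adjoint, and the adjunction passes to homotopy categories.
There $\Psi$ is an equivalence, so the unit and counit are invertible.
\end{proof}

\section{The generator $k^\stab$}
\label{sec:generator}

In this section we identify $\Psi(A)$ in the case of matrix factorizations.

\paragraph{The Koszul cofactorization.}
Let $C$ be the purely even coalgebra with basis $c_\alpha$,
$\alpha\in\Z_{\ge0}^n$, and coproduct
$\Delta c_\alpha=\sum_{\beta+\gamma=\alpha}c_\beta\otimes c_\gamma$. It is
conilpotent, with $1=c_0$. Its dual algebra is $R=k[[z_1,\dots,z_n]]$, where a
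series takes $c_\alpha$ to its coefficient of $z^\alpha$. Thus a series
$W=\sum_iz_iW_i$ defines a curvature $M$ on $C$. Put $A=\Omega C_M$.

Let $\Lambda$ be the exterior algebra on odd generators
$\theta_1,\dots,\theta_n$, with contraction operators $\iota_i$. The element
\[ q=\sum_i\,(z_i\theta_i+W_i\iota_i)\in
   R\otimes\End\Lambda=\Hom(C,\End\Lambda) \]
has square $W$, so $E=(\Lambda,q)$ is a finite rank object of $\Tw(C_M)$. Its
linear dual is Dyckerhoff's factorization $k^\stab$.

\paragraph{Comparison with $\Psi(A)$.}
We use one classical fact, the Koszul property of the polynomial
algebra~\cite{Pri}. Let $\Omega C$ be the cobar algebra with zero curvature,
and let $e_i$ be the $i$-th unit vector. Then the algebra map
$\Omega C\to(\Lambda,0)$ that sends $\tau(c_{e_i})$ to $\theta_i$ and the other
generators to zero is a quasi-isomorphism. The next statement combines
\cite[Propositions 3.1 and 3.2]{Tu}.

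\begin{proposition}
The objects $\Psi(A)$ and $E$ are homotopy equivalent. In particular, $E$ is a
compact generator of $[\Tw(C_M)]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:objects}, $E=\Psi\Lambda$ for a dg $A$-module structure on
$\Lambda$. Its differential is $\sum_iW_i(0)\iota_i$, and for $\alpha\ne0$ the
generator $\tau(c_\alpha)$ acts by the coefficient of $z^\alpha$ in $q$. The
element $1\in\Lambda$ is closed, so $p(a)=a\cdot1$ is a map of dg modules
$A\to\Lambda$.

Give $\tau(c_\alpha)$ weight $\alpha_1+\dots+\alpha_n$, and give $\theta_i$
weight $1$. In the two differentials and in the action
$A\otimes\Lambda\to\Lambda$, the terms involving $W$ or the $W_i$ strictly
lower the weight, and the other terms preserve it. So $p$ respects the
increasing weight filtrations, and its associated graded map is the
quasi-isomorphism above. The filtrations are bounded below and exhaustive,
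hence $p$ is a quasi-isomorphism. By Proposition~\ref{prop:acyclic},
$\cone(\Psi p)\cong\Psi(\cone p)$ is contractible, so $\Psi p$ is a homotopy
equivalence. The last assertion follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
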